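\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Path}{\mathcal{P}_1}
\newcommand{\BG}{\mathcal{B}G}
\newcommand{\Tor}{G\text{-}\mathrm{Tor}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\tra}{\mathrm{tra}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Bun}{\mathfrak{Bun}^{\nabla}_G(M)}
\newcommand{\Trans}{\mathrm{Trans}^1_{\BG}(M,\Tor)}

\title{Transport Functors and radial Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

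\begin{document}
\maketitle

\begin{abstract}
Schreiber and Waldorf proved that principal $G$-bundles with connection on a manifold form a category equivalent to that of transport functors on its path groupoid. We give a short proof, valid for every manifold and every Lie group. Transport along the rays issuing from a point defines a local section, and we declare its tangent space at that point to be horizontal. The chain rule in two variables, applied to the cone over a curve, then shows that transport along every curve is horizontal.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A connection is an infinitesimal object, while parallel transport is a finite operation along paths. One would like to know which operations along paths come from a bundle with connection. For a connected manifold $M$ and a Lie group $G$, Barrett \cite{Ba} and Caetano and Picken \cite{CP} gave an answer in terms of based loops: the holonomy maps of principal $G$-bundles are the smooth homomorphisms from the group of thin homotopy classes of loops to $G$.

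Schreiber and Waldorf \cite{SW} dispensed with the base point and with connectedness. A principal $G$-bundle $P$ with connection gives a functor
\[
\tra_P:\Path(M)\to\Tor
\]
from the path groupoid of $M$ to the category of $G$-torsors. They call a functor a \emph{transport functor} if it has a local trivialization with smooth descent data. Their main theorem \cite[Theorem 5.4]{SW} says that $P\mapsto\tra_P$ is an equivalence of categories
\[
\Bun\cong\Trans .
\]
The purpose of this article is to give a simple proof of this statement (Theorem \ref{main}).

\medskip

The central task is to obtain a connection from a functor. In \cite{SW} one differentiates the functor along a curve, and shows in separate steps that the result depends only on the velocity, that it is linear, and that it is smooth. The resulting local 1-forms are integrated by path-ordered exponentials, and are glued by means of their behaviour under gauge transformations.

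Several other arguments are known. Collier, Lerman and Wolbert \cite{CLW} give a more direct proof, for a definition of transport functor in terms of loops. It follows Barrett's approach and passes through a bundle of paths and an auxiliary category. Mann \cite{Ma} develops the bundle of paths for diffeological spaces, where a connection is by definition a rule for lifting paths. Freed \cite[Appendix B]{Fr} treats line bundles. Berwick-Evans and Pavlov \cite{BP} treat vector bundles, deducing linearity from smoothness and homogeneity.

The shortest argument we know of, and the closest to ours, is due to Dumitrescu \cite{Du1}; see \cite{Du2} for another one based on flows. It concerns a given bundle and piecewise smooth paths. He shrinks a curve to the constant path and applies the differential of the lifting map between two infinite-dimensional manifolds of paths. Independence of the curve and linearity both come from that differential, and the smoothness of the resulting distribution is left implicit.

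\medskip

We start instead from a definition for which linearity, smoothness and equivariance are automatic. In a chart, transport a point $p$ of the bundle along all straight rays from its base point. This yields a local section, and its tangent space at $p$ is our horizontal space. It remains to compare an arbitrary curve $\gamma(t)=x+t\,\xi(t)$ with its tangent line. For this we use the cone
\[
f(s,t)=x+s\,\xi(t).
\]
Its restriction to the diagonal is $\gamma$, its restriction to the first axis is the tangent line, and its restriction to the second axis is constant. Transport along the rays of the $(s,t)$-plane lifts $f$ smoothly, and the comparison becomes the identity $(1,1)=(1,0)+(0,1)$. This one computation shows both that the connection is independent of the chart and that it induces the given functor.

Thus no calculus on path spaces is needed. Neither are a descent theorem for functors, a bundle of paths, gauge transformation formulas or curvature. Apart from the definition of the path groupoid and elementary facts about manifolds and principal bundles, we use only the existence, uniqueness and smooth dependence of horizontal lifts.

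The ingredients have precedents. Trivializing along rays is the classical radial gauge. Writing a family of paths as the diagonal of a larger family and applying the chain rule is the method of Barrett's lemma \cite{Ba,CP}, see also \cite[Lemma 7.1]{MP}. Hadamard's lemma is combined with the chain rule in \cite[Lemma B.2]{SW}, and rescaling a curve on the total space is the idea of \cite{Du1}. That no smoothness need be imposed on natural transformations is a feature of \cite{CLW}. Our contribution is to combine the radial definition with the cone, so that the separate verifications disappear.

\medskip

Section \ref{sec:def} recalls the definitions and rewrites them in terms of frames. Section \ref{sec:rad} constructs the connection, and Section \ref{sec:main} proves the theorem. In Section \ref{sec:hol} we deduce the versions for loops. Appendix \ref{app} contains a short proof of the known thin homotopy invariance of parallel transport.

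\section{Functors and Frames}\label{sec:def}

We fix notation for paths and state the definition of a transport functor. Throughout, $M$ is a smooth manifold and $G$ is a Lie group with Lie algebra $\mathfrak g$. Neither is assumed to be connected.

\subsection{Paths and their Segments}

A \emph{curve} in a manifold $X$ is a smooth map from an open interval to $X$. A \emph{path} is a smooth map $[0,1]\to X$ that is constant near $0$ and near $1$; we extend it constantly to a curve on $\R$. A \emph{thin homotopy} between paths $\gamma_0,\gamma_1:x\to y$ is a smooth map $h:[0,1]^2\to X$ whose differential has rank at most one everywhere, and for which $h(s,t)$ equals $\gamma_0(t)$, $\gamma_1(t)$, $x$, $y$ near the sides $s=0$, $s=1$, $t=0$, $t=1$, respectively.

The \emph{path groupoid} $\Path(X)$ has the points of $X$ as objects and thin homotopy classes of paths as morphisms. Composition is concatenation, written $\gamma_2\star\gamma_1$, and the identities are the constant paths. We use the same symbol for a path and its class.

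A \emph{family of paths} is a collection $(c_w)_{w\in U}$ of paths such that $(w,u)\mapsto c_w(u)$ is smooth. In \cite{SW} the parameter space $U$ is open in some $\R^k$. Since smoothness is local, we may allow any manifold.

Fix a path $\beta:[0,1]\to[0,1]$ from $0$ to $1$. The \emph{segments} of a curve $\gamma:J\to X$ are the paths
\[
\gamma_{s,t}(u):=\gamma\big(s+\beta(u)(t-s)\big),\qquad s,t\in J.
\]
In $\Path(X)$ they satisfy
\begin{equation}\label{seg}
\gamma_{t,r}\star\gamma_{s,t}=\gamma_{s,r},
\qquad\text{and}\qquad
\gamma_{0,1}=\gamma\ \text{ if $\gamma$ is a path.}
\end{equation}
Indeed, in both cases the two sides have the form $\gamma\circ\alpha_0$ and $\gamma\circ\alpha_1$ for maps $\alpha_0,\alpha_1:[0,1]\to J$ with the same end points. The homotopy
\[
(v,u)\mapsto\gamma\big((1-\beta(v))\,\alpha_0(u)+\beta(v)\,\alpha_1(u)\big)
\]
has the required form near the boundary, and is thin because it factors through $J$.

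\subsection{Transport Functors}

Let $\Tor$ be the category of manifolds with a smooth, free and transitive right $G$-action, and of equivariant maps. Such maps are automatically diffeomorphisms. Let $\BG$ be the groupoid with one object and automorphism group $G$. The fully faithful functor $i:\BG\to\Tor$ sends the object to $G$ and an element to left multiplication by it. The following is \cite[Definition 3.6]{SW}, written out for $i$.

\begin{definition}\label{def:tra}
A \emph{local trivialization} of a functor $F:\Path(M)\to\Tor$ consists of a surjective submersion $\pi:Y\to M$, a functor $\triv:\Path(Y)\to\BG$ and a natural equivalence $\theta:\pi^*F\to i\circ\triv$. It has \emph{smooth descent data} if
\begin{enumerate}
\item[(T1)] $w\mapsto\triv(c_w)\in G$ is smooth for every family $(c_w)$ of paths in $Y$, and
\item[(T2)] the map $g:Y\times_MY\to G$ given by $i(g(y,y'))=\theta(y')\circ\theta(y)^{-1}$ is smooth.
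\end{enumerate}
A \emph{transport functor} is a functor admitting such a trivialization. A \emph{morphism} of transport functors is a natural equivalence $\eta:F\to F'$ for which there are such trivializations of $F$ and $F'$, over the same $\pi$, that make the map $k:Y\to G$ given by $i(k(y))=\theta'(y)\circ\eta(\pi(y))\circ\theta(y)^{-1}$ smooth. The resulting category is $\Trans$.
\end{definition}

A \emph{frame} of $F$ over $\pi$ is an arbitrary choice of points $e(y)\in F(\pi(y))$ for $y\in Y$. A local trivialization gives the frame $e(y):=\theta(y)^{-1}(1)$. In terms of it, the naturality of $\theta$ along a path $c:y\to y'$ and the definitions of $g$ and $k$ read
\begin{equation}\label{frame}
F(\pi\circ c)\,e(y)=e(y')\,\triv(c),\qquad
e(y)=e(y')\,g(y,y'),\qquad
\eta(e(y))=e'(y)\,k(y).
\end{equation}
Conversely, every frame comes from a unique local trivialization: put $\theta(y)(e(y)a):=a$ for $a\in G$, and define $\triv$ by the first equation.

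\section{Radial Lifts and Connections}\label{sec:rad}

In this section $q:P\to M$ is a principal $G$-bundle. We show that a functor which transports its fibres smoothly is the parallel transport of a connection.

A \emph{connection} on $P$ can be given by its horizontal lifting maps. These are linear maps $\lambda_p:T_{q(p)}M\to T_pP$, depending smoothly on $p\in P$, with
\begin{equation}\label{conn}
\dd q\circ\lambda_p=\id
\qquad\text{and}\qquad
\lambda_{pa}=\dd R_a\circ\lambda_p ,
\end{equation}
where $R_a$ is the action of $a\in G$. Vectors in the image of $\lambda_p$ are \emph{horizontal}. We use the following textbook fact.
\begin{enumerate}
\item[(H)] A curve in $M$ has a unique horizontal lift through any given point above it, and the lift is defined on the whole interval \cite[Chapter II, Proposition 3.1]{KN}. Being the solution of an ordinary differential equation, the lift depends smoothly on parameters if the curve and the point do.
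\end{enumerate}
The \emph{parallel transport} $\tau_\gamma(p)$ along a path $\gamma$ is the end point of the horizontal lift starting at $p$.

\begin{definition}
A functor $F:\Path(M)\to\Tor$ with $F(x)=P_x$ for all $x\in M$ is \emph{smooth over} an open set $V\subset M$ if $w\mapsto F(c_w)\,p_w\in P$ is smooth for every family $(c_w)$ of paths in $V$ and every smooth map $w\mapsto p_w\in P$ with $q(p_w)=c_w(0)$.
\end{definition}

Let $F$ be smooth over $V$. Consider a convex open neighbourhood $B$ of $0$ in $\R^m$, a smooth map $f:B\to V$ and a point $p\in P_{f(0)}$. The \emph{radial lift} of $f$ through $p$ is the smooth map
\[
\tilde f_p:B\to P,\qquad \tilde f_p(w):=F\big(u\mapsto f(\beta(u)w)\big)\,p .
\]
It satisfies $q\circ\tilde f_p=f$ and $\tilde f_p(0)=p$. Its values on a line through $0$ depend only on the restriction of $f$ to that line. For a curve $\gamma$ we have $\tilde\gamma_p(t)=F(\gamma_{0,t})\,p$.

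Suppose now that a chart identifies $V$ with all of $\R^n$. For $p\in P|_V$, let $S_p$ be the radial lift of $v\mapsto q(p)+v$ through $p$, and let $\lambda_p$ be its differential at the origin:
\begin{equation}\label{S}
S_p(v):=F\big(u\mapsto q(p)+\beta(u)v\big)\,p,
\qquad
\lambda_p:=\dd S_p|_0:\R^n\to T_pP .
\end{equation}

\begin{lemma}\label{cone}
Every curve $\gamma:J\to V$ with $0\in J$ and $\gamma(0)=q(p)$ satisfies
\[
\frac{\dd}{\dd t}\Big|_{0}\tilde\gamma_p(t)=\lambda_p(\dot\gamma(0)).
\]
\end{lemma}

\begin{proof}
Put $x:=\gamma(0)$ and $\xi(t):=\int_0^1\dot\gamma(rt)\,\dd r$. Then $\xi$ is smooth, $\gamma(t)=x+t\,\xi(t)$ and $\xi(0)=\dot\gamma(0)$. Let $\Phi$ be the radial lift through $p$ of the cone
\[
f:\R\times J\to V,\qquad f(s,t):=x+s\,\xi(t).
\]
Since $f(t,t)=\gamma(t)$, $f(t,0)=x+t\dot\gamma(0)$ and $f(0,t)=x$, we have
\[
\Phi(t,t)=\tilde\gamma_p(t),\qquad
\Phi(t,0)=S_p(t\dot\gamma(0)),\qquad
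\Phi(0,t)=p .
\]
By the chain rule, the velocity of the first of these curves at $t=0$ is the sum of the velocities of the other two, which are $\lambda_p(\dot\gamma(0))$ and $0$.
\end{proof}

\begin{proposition}\label{rec}
Suppose that $M$ is covered by open sets over which $F$ is smooth. Then $P$ has a connection with $\tau_\gamma=F(\gamma)$ for all paths $\gamma$.
\end{proposition}

\begin{proof}
Refining the cover, we may assume that it consists of charts $V\cong\R^n$. In each of them $S_p(v)$ is smooth in $(p,v)$, so the linear map $\lambda_p$ depends smoothly on $p$. Differentiating $q(S_p(v))=q(p)+v$ and $S_{pa}(v)=S_p(v)a$ at $v=0$ gives \eqref{conn}. Thus $\lambda$ is a connection on $P|_V$. The left hand side in Lemma \ref{cone} does not involve the chart, so these connections agree on overlaps and define a connection on $P$.

Let $\gamma$ be a path, let $p\in P_{\gamma(0)}$, and put $\ell(t):=F(\gamma_{0,t})\,p$. For fixed $t_0$, equation \eqref{seg} gives
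\[
\ell(t_0+t)=F(\gamma_{t_0,t_0+t})\,\ell(t_0).
\]
For small $t$ the curve $t\mapsto\gamma(t_0+t)$ lies in one of the charts, and the right hand side is its radial lift through $\ell(t_0)$. Hence $\ell$ is smooth near $t_0$, and $\dot\ell(t_0)$ is horizontal by Lemma \ref{cone}. So $\ell$ is the horizontal lift of $\gamma$ starting at $p$, and $\tau_\gamma(p)=\ell(1)=F(\gamma)\,p$ by \eqref{seg}.
\end{proof}

\section{Principal Bundles with Connection}\label{sec:main}

We check that parallel transport defines a functor into $\Trans$, and then prove that it is an equivalence. Its source $\Bun$ is the category of principal $G$-bundles with connection over $M$, whose morphisms are the smooth equivariant maps over $\id_M$ that preserve horizontal vectors.

\begin{lemma}\label{thin}
The parallel transport $\tau_\gamma$ of a connection depends only on the thin homotopy class of $\gamma$.
\end{lemma}

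This is well known \cite{Ba,CP}; we prove it in Appendix \ref{app}. Translates, reparameterizations and concatenations of horizontal lifts are horizontal, so uniqueness in (H) shows that $x\mapsto P_x$ and $\gamma\mapsto\tau_\gamma$ define a functor
\[
\tra_P:\Path(M)\to\Tor .
\]
For the same reason, $t\mapsto\tau_{\gamma_{0,t}}(p)$ is the horizontal lift of a curve $\gamma$ through $p$. By the last part of (H), $\tra_P$ is smooth over $M$.

\begin{proposition}\label{wd}
The functor $\tra_P$ is a transport functor. The restrictions of a morphism $\varphi:P\to P'$ in $\Bun$ to the fibres form a morphism $\tra_P\to\tra_{P'}$ of transport functors.
\end{proposition}

\begin{proof}
Take $Y:=P$, $\pi:=q$ and the frame $e(p):=p$. By \eqref{frame}, $g$ is the division map of $P$, defined by $p=p'g(p,p')$, which is smooth. Moreover,
\[
\triv(c)=g\big(\tau_{q\circ c}(c(0)),\,c(1)\big),
\]
which is smooth in families by (H).

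The map $\varphi$ preserves horizontal lifts, and so defines a natural equivalence. By \eqref{frame}, the frame $e'(p):=\varphi(p)$ of $\tra_{P'}$ over $q$ has the same $\triv$ and $g$ as $e$, and $k=1$.
\end{proof}

\begin{theorem}[Schreiber--Waldorf]\label{main}
For every manifold $M$ and every Lie group $G$, the functor
\[
\Bun\to\Trans,\qquad P\mapsto\tra_P,
\]
is an equivalence of categories. It is surjective on objects.
\end{theorem}

\begin{proof}
The functor is faithful, because a bundle map is determined by its restrictions to the fibres.

To see that it is full, let $\eta:\tra_P\to\tra_{P'}$ be any natural transformation. Its components form an equivariant map $\varphi:P\to P'$ over $\id_M$. Take a chart $V\cong\R^n$ and a point $p\in P$ over its origin, and let $S$ and $S'$ be given by \eqref{S} for $\tra_P$ and $\tra_{P'}$. Then $S_p$ and $S'_{\varphi(p)}$ are smooth sections over $V$, and naturality gives
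\[
\varphi(S_p(v)\,a)=S'_{\varphi(p)}(v)\,a\qquad(v\in\R^n,\ a\in G).
\]
So $\varphi$ is the identity in the trivializations defined by these sections, and is therefore smooth. Naturality along the segments $\gamma_{0,t}$ says that $\varphi$ takes horizontal lifts to horizontal lifts. Hence it preserves horizontal vectors, and is a morphism in $\Bun$ inducing $\eta$.

To see that it is surjective, let $F$ be a transport functor, and let $e$ be the frame of a local trivialization with smooth descent data over $\pi:Y\to M$. Put $P:=\bigsqcup_{x\in M}F(x)$. Every local section $\sigma:V\to Y$ of $\pi$ gives an equivariant bijection
\[
V\times G\to P|_V,\qquad(x,a)\mapsto e(\sigma(x))\,a ,
\]
which is a diffeomorphism on each fibre. The sets $V$ cover $M$, since $\pi$ is a surjective submersion. By \eqref{frame}, the transition function from $\sigma$ to another section $\sigma'$ is $x\mapsto g(\sigma(x),\sigma'(x))$, which is smooth by (T2). So $P$ is a principal $G$-bundle with fibres $F(x)$. Again by \eqref{frame}, a path $c$ in $V$ acts in this trivialization by
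\[
F(c):(c(0),a)\mapsto\big(c(1),\,\triv(\sigma\circ c)\,a\big).
\]
Hence $F$ is smooth over $V$ by (T1). Proposition \ref{rec} provides a connection on $P$ with $\tra_P=F$.
\end{proof}

\begin{remark}\label{full}
The proof of fullness used no smoothness of $\eta$. Together with surjectivity and Proposition \ref{wd}, it shows that \emph{every} natural transformation between transport functors is a morphism in the sense of Definition \ref{def:tra}. In particular, these morphisms are closed under composition.
\end{remark}

\section{Holonomy Maps}\label{sec:hol}

The statements for loops follow by choosing a suitable frame. For a functor $F:\Path(M)\to\Tor$, a point $p\in F(x)$ and a loop $\gamma$ at $x$, define $\hol_p(\gamma)\in G$ by $F(\gamma)\,p=p\,\hol_p(\gamma)$. Call $\hol_p$ \emph{smooth} if it takes families of loops at $x$ to smooth functions. The next statement is a variant of \cite[Theorem 3.12]{SW}.

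\begin{corollary}
If $F$ is a transport functor, then every $\hol_p$ is smooth. Conversely, if $\hol_p$ is smooth for one point $p$ over each component of $M$, then $F$ is a transport functor.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{main} and (H). For the second we may assume that $M$ is connected and $p\in F(x)$. Let $Y$ be the disjoint union of countably many charts $V_j\cong\R^n$ covering $M$. For $y\in V_j$, let $r_y$ be a fixed path from $x$ to the origin of $V_j$, followed by $u\mapsto\beta(u)y$. For the frame $e(y):=F(r_y)\,p$ and a path $c:y\to y'$ in $Y$, equation \eqref{frame} gives
\[
\triv(c)=\hol_p\big(r_{y'}^{-1}\star(\pi\circ c)\star r_y\big),
\qquad
g(y,y')=\hol_p\big(r_{y'}^{-1}\star r_y\big).
\]
A concatenation of families of paths is again a family, because all derivatives in the path parameter vanish at the junction. This proves (T1) and (T2).
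\end{proof}

In view of Remark \ref{full}, the category of transport functors in \cite{CLW} therefore coincides with $\Trans$, and Theorem \ref{main} contains \cite[Theorem 4.1]{CLW}. It also contains the reconstruction theorem of \cite{CP}. Indeed, for connected $M$, a smooth homomorphism $\mathcal H$ from the group of thin homotopy classes of loops at $x$ to $G$ is the holonomy, at $p=[\id_x,1]$, of the functor $y\mapsto\mathrm{Mor}_{\Path(M)}(x,y)\times_{\mathcal H}G$.

\appendix

\section{Postponed Proof of Lemma \ref{thin}}\label{app}

For $A\in\mathfrak g$, let $A^\#$ be the corresponding vertical vector field on $P$. Let $\omega$ be the connection form, which vanishes on horizontal vectors and satisfies $\omega(A^\#)=A$.

Let $h$ be a thin homotopy between $\gamma_0,\gamma_1:x\to y$, and let $p\in P_x$. Denote by $H(s,\cdot)$ the horizontal lift of $h(s,\cdot)$ starting at $p$. By (H), the map $H:[0,1]^2\to P$ is smooth. Put $A:=\omega(\partial_sH)$. Since $\omega(\partial_tH)=0$, we have
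\[
\partial_tA=\dd\omega(\partial_tH,\partial_sH).
\]
The horizontal vectors $\partial_tH$ and $\partial_sH-A^\#$ project to $\partial_th$ and $\partial_sh$. The latter are linearly dependent because $h$ is thin. Hence so are the former, and $\dd\omega$ vanishes on this pair. Therefore
\[
\partial_tA=\dd\omega(\partial_tH,A^\#).
\]
For fixed $s$, this is a homogeneous linear differential equation for $A(s,\cdot)$. Its initial value is $0$, as $H(s,0)=p$. So $A=0$, and $s\mapsto H(s,1)$ is horizontal. It stays in the fibre $P_y$, and is thus constant. This means that $\tau_{\gamma_0}(p)=\tau_{\gamma_1}(p)$.\qed

\section*{Table of Notations}
\addcontentsline{toc}{section}{Table of Notations}

\begin{tabular}{lll}
$\Path(X)$ & path groupoid of $X$ & Section \ref{sec:def}\\
$\beta$ & fixed path from $0$ to $1$ in $[0,1]$ & Section \ref{sec:def}\\
$\gamma_{s,t}$ & segment of the curve $\gamma$ from $s$ to $t$ & Section \ref{sec:def}\\
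$e$ & frame of a functor & Section \ref{sec:def}\\
$\tilde f_p$ & radial lift of $f$ through $p$ & Section \ref{sec:rad}\\
$S_p$, $\lambda_p$ & radial lift of a chart, and its differential at $0$ & Section \ref{sec:rad}\\
$\tau_\gamma$ & parallel transport along $\gamma$ & Section \ref{sec:rad}\\
$\tra_P$ & transport functor of a bundle with connection & Section \ref{sec:main}
\end{tabular}

\end{document}
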